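\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathscr F_+}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bH}{\mathbb H}
\newcommand{\bU}{\mathbb U}
\newcommand{\bA}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hV}{\widehat V}
\newcommand{\tH}{\widetilde H}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\diff}{\,\mathrm d}
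\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\scp}[2]{\langle#1,#2\rangle}

\title[Sharp Error Bounds for the Quasifree Approximation]{Sharp Error Bounds for the Quasifree Approximation of Bosonic Dynamics in the Mean-Field Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ mean-field bosons on the three-dimensional torus, with any square-integrable interaction for which the Bogolyubov frequencies are positive. For initial data with at most $m$ excitations of bounded momentum, we determine the worst-case norm error of Bogolyubov's approximation up to time $t$, up to constants and simultaneously in $N$, $m$ and $t$. Until it saturates, the error is of order $m^{3/2}N^{-1/2}\min\{t,1\}+m^2t/N$ if there is no three-wave resonance, and of order $m^{3/2}N^{-1/2}t$ otherwise. The lower bounds hold for every non-constant interaction and for every quasifree evolution. For a class of interactions including the Coulomb potential, we prove the bound $N^{-1/2}+t/N$ without a momentum cutoff on the data.
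\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Lambda=\R^3/\Z^3$. We are interested in the evolution $e^{-iH_Nt}$ of $N\geq2$ bosons on $\Lambda$ with the mean-field Hamiltonian
\begin{equation*}
H_N=\sum_{j=1}^N(-\Delta_j)+\frac1N\sum_{i<j}V(x_i-x_j)\qquad\text{on }L^2_s(\Lambda^N)\;.
\end{equation*}
Write $\hV$ for the Fourier coefficients of $V$ and $\Lambda_+^*=2\pi\Z^3\setminus\{0\}$. Our standing assumption is
\begin{equation}\label{eq:A}
V\in L^2(\Lambda)\text{ is real and even},\qquad p^2+2\hV(p)>0\quad\text{for all }p\in\Lambda_+^*\;.
\end{equation}
Then $H_N$ is self-adjoint on the domain of the Laplacian. The constant function is a linearly stable condensate, but it need not minimize the Hartree energy.

To approximate a condensed state in norm, one has to follow the particles outside the condensate. Bogolyubov's theory predicts that they evolve with a quadratic Hamiltonian. This has been proved in \cite{Hep,GV,GMM,LNS}, among other works, and corrections of all orders were derived in \cite{BPPS}. For general condensates the error bounds grow exponentially in time. On $\R^3$, dispersion can give bounds uniform in time \cite{NRS}, but it is not available on the torus.

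The closest result to ours is due to Benedikter, Boccato and Morellini \cite{BBM}, who adapt an argument developed for fermions in \cite{BNPSS}. They consider a fixed number of excitations with bounded momenta, and radial potentials which satisfy the positivity condition in \eqref{eq:A} and $|\hV(p)|\leq C|p|^{-3-\varepsilon}$. They bound the error by
\begin{equation}\label{eq:BBM}
CN^{-1/2}|t|\quad\text{if }\varepsilon\geq5\;,\qquad CN^{-\varepsilon/(5+\varepsilon)}|t|\quad\text{if }0<\varepsilon<5\;.
\end{equation}
At best this covers times $o(\sqrt N)$. On the spectral side, Bogolyubov's theory was justified in \cite{Sei,LNSS}. Bo{\ss}mann, Petrat and Seiringer \cite{BPS} expanded the low-lying spectral projections to all orders, for trapped gases with interactions of positive type.

In this paper we find the exact order of the error under \eqref{eq:A} alone. The bound $CN^{-1/2}|t|$ always holds. It is attained for long times precisely when one excitation can decay resonantly into two. Otherwise the approximation remains valid for times $o(N)$. For every non-constant $V$, every quasifree approximation fails by times of order $N$.

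Our upper bound comes from one step of a normal form. Exponentials of cubic operators were used for the spectrum of the Bose gas in \cite{BBCS}, and the non-resonance of Bogolyubov frequencies was exploited for plane waves of the nonlinear Schr\"odinger equation in \cite{FGL}. The resonant process is the one behind Beliaev damping; see \cite{DP}. With a fixed number of excitations of bounded momentum, the upper bound amounts to degenerate perturbation theory in the spirit of \cite{Kato,BPS}. Further arguments are needed for the sharp dependence on the number of excitations, for the small divisors at large momenta, and for the lower bounds.

\subsection{Second Quantization}
We identify the orthogonal complement of the constants in $L^2(\Lambda)$ with $\fh=\ell^2(\Lambda^*_+)$. Let $\cF$ be the bosonic Fock space over $\fh$, with vacuum $\Omega$ and creation and annihilation operators $a_p^*$, $a_p$. Sums are restricted so that all these operators carry non-zero momenta. We put
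\[
\cN=\sum_pa_p^*a_p\;,\qquad\cK=\sum_pp^2a_p^*a_p\;.
\]
An \emph{occupation vector} is a normalized multiple of some $a_{p_1}^*\cdots a^*_{p_n}\Omega$. Let $\cX$ be the linear span of these vectors, and let $\cX_{m,\sigma}$ be the span of those with $n\leq m$ and $p_j^2\leq\sigma$ for all $j$.

A unitary $\bU$ on $\cF$ is \emph{quasifree} if it implements a linear Bogolyubov transformation. These unitaries form a group which contains the phases. We use the classical fact \cite{Ber,Rui} that their kernels are Gaussian:
\begin{equation}\label{eq:gauss}
\scp{e^{a^*(f)}\Omega}{\bU e^{a^*(f')}\Omega}=\scp{\Omega}{\bU\Omega}\exp\big(A^+(\bar f,\bar f)+\scp f{Df'}+A^-(f',f')\big)
\end{equation}
for $f,f'\in\fh$, with bounded symmetric bilinear forms $A^\pm$ and a bounded operator $D$. In particular, $\bU$ commutes with $(-1)^\cN$.

\subsection{Excitation Hamiltonian}
For $p\in\Lambda_+^*$ let
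\[
e_p=\sqrt{p^4+2p^2\hV(p)}\;,\qquad\eta_p=\tfrac12\log(p^2/e_p)\;.
\]
By \eqref{eq:A}, and since $\hV$ vanishes at infinity,
\begin{equation}\label{eq:eta}
cp^2\leq e_p\leq Cp^2\;,\qquad|e_p-p^2|+p^2|\eta_p|\leq C|\hV(p)|\;.
\end{equation}
In particular $\eta\in\ell^1$. The Bogolyubov Hamiltonian and energy are
\[
\bH=\sum_pe_pa_p^*a_p\;,\qquad E_N=\frac{N-1}2\hV(0)-\frac12\sum_{p\in\Lambda_+^*}\big(p^2+\hV(p)-e_p\big)\;.
\]
Adding a constant to $V$ does not change $\tH:=H_N-E_N$, so we take $\hV(0)=0$ from now on.

Let $U_N:L^2_s(\Lambda^N)\to\cF$ be the excitation map of \cite{LNSS}, which sends $\sum_{n=0}^N\psi_n\otimes_s1^{\otimes(N-n)}$ to $(\psi_0,\dots,\psi_N,0,\dots)$. It is an isometry onto the range of $\mathbf 1(\cN\leq N)$. On this range $U_NH_NU_N^*$ coincides with
\begin{equation}\label{eq:LN}
\cL_N=\cK+\cK_1\Big(1-\frac\cN N\Big)+\Big(\cK_2f_2(\cN)+\frac1{\sqrt N}\cK_3f_3(\cN)+\hc\Big)+\frac1N\cK_4\;;
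\end{equation}
see \cite{LNSS} or \cite[Section 1.2]{BBM}. Here $f_3(\nu)=(1-\nu/N)_+^{1/2}$, $f_2(\nu)=f_3(\nu)f_3(\nu+1)$, and
\begin{align*}
\cK_1&=\sum_p\hV(p)a_p^*a_p\;,&\cK_2&=\frac12\sum_p\hV(p)a_p^*a_{-p}^*\;,\\
\cK_3&=\sum_{p,q}\hV(p)a_{p+q}^*a_{-p}^*a_q\;,&\cK_4&=\frac12\sum_{p,q,r}\hV(r)a^*_{p+r}a_q^*a_pa_{q+r}\;.
\end{align*}
Formula \eqref{eq:LN} defines $\cL_N$ on all sectors, and $\cL_N$ commutes with $\mathbf 1(\cN\leq N)$. Let $T=e^B$ with $B=\frac12\sum_p\eta_p(a_p^*a_{-p}^*-a_pa_{-p})$, so that
\begin{equation}\label{eq:action}
T^*a_pT=\cosh(\eta_p)a_p+\sinh(\eta_p)a_{-p}^*\;.
\end{equation}
We set
\[
J=U_N^*T:\cF\to L^2_s(\Lambda^N)\;,\qquad\cM_N=T^*(\cL_N-E_N)T\;.
\]
The contraction $J$ assigns an $N$-body state to a state of the excitations.

\subsection{Main Result}
For $p,q\in\Lambda_+^*$ with $k=p+q\neq0$, define the detuning and the vertex
\begin{equation}\label{eq:g}
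\begin{split}
\delta(p,q)&=e_p+e_q-e_k\;,\\
g(p,q)&=\hV(p)e^{\eta_p}\cosh(\eta_q+\eta_k)+\hV(q)e^{\eta_q}\cosh(\eta_p+\eta_k)\\
&\quad+\hV(k)e^{\eta_k}\sinh(\eta_p+\eta_q)\;.
\end{split}
\end{equation}
We call $V$ \emph{resonant} if some pair has $\delta(p,q)=0$ and $g(p,q)\neq0$. For $t\geq0$ put
\[
\Phi(N,m,t)=\begin{cases}
\min\Big\{1,\ \dfrac{m^{3/2}}{\sqrt N}\,t\Big\}&\text{if $V$ is resonant},\\[3mm]
\min\Big\{1,\ \dfrac{m^{3/2}}{\sqrt N}\min\{t,1\}+\dfrac{m^2}N\,t\Big\}&\text{otherwise}.
\end{cases}
\]

\begin{thm}[Main result]\label{thm:main}
Assume \eqref{eq:A}.
\begin{itemize}
\item[(a)] For every $\sigma>0$ there is $C_{V,\sigma}$ such that, for all $1\leq m\leq N$, all $t\in\R$ and all unit vectors $\xi\in\cX_{m,\sigma}$,
\begin{equation}\label{eq:upper}
\norm{e^{-iH_Nt}J\xi-e^{-iE_Nt}Je^{-i\bH t}\xi}\leq C_{V,\sigma}\,\Phi(N,m,|t|)\;.
\end{equation}
\item[(b)] If $V$ is not constant, there are $c_V,\sigma_0,N_0>0$, depending only on $V$, such that for all $N\geq N_0$, $2\leq m\leq N$ and $t\geq0$,
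\begin{equation}\label{eq:lower}
\sup_{0\leq s\leq t}\ \inf_{\bU\ \mathrm{quasifree}}\ \sup_{\substack{\xi\in\cX_{m,\sigma_0}\\\norm\xi=1}}\norm{e^{-iH_Ns}J\xi-J\bU\xi}\geq c_V\,\Phi(N,m,t)\;.
\end{equation}
\end{itemize}
\end{thm}

The next theorem removes the restriction on the momenta. It applies, for example, to the periodic Coulomb, Yukawa and Gaussian potentials.

\begin{thm}[No momentum cutoff]\label{thm:nocut}
Let $\hV(p)=\lambda v(|p|)$ on $\Lambda_+^*$, where $\lambda>0$, and $v\geq0$ is non-increasing with $\sum_pv(|p|)^2<\infty$. There is a countable set $Z\subset\{\lambda:\lambda v(2\pi)\geq4\pi^2\}$ such that, for $\lambda\notin Z$, the potential is non-resonant and
\[
\norm{e^{-iH_Nt}J\xi-e^{-iE_Nt}Je^{-i\bH t}\xi}\leq C_V\Big(\frac1{\sqrt N}+\frac{|t|}N\Big)\norm{(\cN+1)^2(\bH+1)\xi}
\]
for all $N$, $t$ and $\xi$. The right-hand side is finite for $\xi=T^*\Omega$, for which $J\xi=1^{\otimes N}$ is the pure condensate.
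\end{thm}

Longer times require an effective dynamics which is not quasifree. With such a dynamics, the error does not grow on any prescribed polynomial time scale.

\begin{thm}[Longer times]\label{thm:long}
Assume \eqref{eq:A}. There are symmetric operators $\bA_1,\bA_2,\dots$ on $\cX$, independent of $N$ and preserving each eigenspace of $\bH$, with
\[
\bA_1=\frac12\sum_{\delta(p,q)=0}g(p,q)\big(a_p^*a_q^*a_{p+q}+\hc\big)\;,
\]
such that the following holds. For $n\geq1$, $\xi\in\cX$ and $\bH^{(n)}=\bH+\sum_{j=1}^nN^{-j/2}\bA_j$,
\[
\norm{e^{-iH_Nt}J\xi-e^{-iE_Nt}Je^{-i\bH^{(n)}t}\xi}\leq C_{V,n,\xi}\big(N^{-1/2}+N^{-(n+1)/2}|t|\big)\;.
\]
\end{thm}

\begin{rmk}\label{rmk}
\begin{itemize}
\item[(i)] The potentials of \cite{BBM} satisfy \eqref{eq:A}. The vectors $\xi$ used there lie in $\cX_{m,\sigma}$, and their effective evolution is $e^{-i\bH t}\xi$. In place of $T$, that paper uses a number-preserving version with a momentum cutoff. By Lemma~\ref{lem:compare}, \eqref{eq:upper} holds for this version too when $|t|\geq1$. Thus the loss for $\varepsilon<5$ in \eqref{eq:BBM} is unnecessary.

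\item[(ii)] Let $V$ be non-constant, $\sigma\geq\sigma_0$, and let $m\geq2$ and $t\geq1$ depend on $N$. In the non-resonant case, the error tends to zero uniformly on $[0,t]$ and on the unit sphere of $\cX_{m,\sigma}$ if and only if $m=o(N^{1/3})$ and $t=o(N/m^2)$. In the resonant case the condition is $t=o(N^{1/2}m^{-3/2})$. The largest range stated in \cite{BBM} is $m=o(N^{1/4})$.

\item[(iii)] Since $\cX$ is dense, the error tends to zero for every fixed $\xi\in\cF$ if $t=o(\sqrt N)$. For non-resonant $V$ it suffices that $t=o(N)$.

\item[(iv)] Resonance is exceptional. Replace $V$ by $\lambda V$, with $\lambda$ in the open interval where \eqref{eq:A} holds, and let $x_p=\hV(p)/p^2$. Each $\delta(p,q)$ is analytic in $\lambda$. If it vanishes identically, its Taylor coefficients at $0$ give $k^2x_k^j=p^2x_p^j+q^2x_q^j$ for $j=0,1,2$. Hence $p\cdot q=0$ and, by strict convexity, $x_p=x_q=x_k$. If the common value is zero, then $g(p,q)=0$. So $\lambda V$ is non-resonant for all but countably many $\lambda$, unless $x_p=x_q=x_{p+q}\neq0$ for some orthogonal pair.

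\item[(v)] Resonances do occur. For an orthogonal pair as in (iv), one has $\delta(p,q)=0$ and $g(p,q)=x_pk^2e^{3\eta_p}\neq0$. An example within the class of \cite{BBM} is $\hV(p)=p^2\chi(p)$, with $0\leq\chi\in C_c^\infty(\R^3)$ radial and equal to $1$ for $p^2\leq8\pi^2$. The Coulomb potential $\hV(p)=\lambda/p^2$ is resonant at $\lambda=32\pi^4$: for $|p|=2\pi$ one finds $e_{2p}=2e_p$ and $g(p,p)=\frac{12}5p^2e^{-\eta_{2p}}$.

\item[(vi)] We do not determine the optimal dependence of $C_{V,\sigma}$ on $\sigma$.
\end{itemize}
\end{rmk}

\paragraph{\textbf{Organization of the paper}}
Section~\ref{sec:red} derives Theorem~\ref{thm:main} from three propositions. They are proved in Sections~\ref{sec:exp}, \ref{sec:W} and~\ref{sec:low}. Section~\ref{sec:ext} contains the proofs of Theorems~\ref{thm:nocut} and~\ref{thm:long}.

\section{Reduction of the Main Result to Three Propositions}\label{sec:red}

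Unless stated otherwise, constants depend only on $V$ and, where it occurs, on $\sigma$. We abbreviate
\[
\kappa=N^{-1/2}\;,\qquad\theta=m^{3/2}N^{-1/2}\;,\qquad\omega=m^2/N\;.
\]
For $1\leq m\leq N$ we have $m/N\leq\omega=\theta\sqrt{m/N}\leq\theta$. We work on the domain
\[
\cD=\bigcap_{a\geq0}\operatorname{Dom}\big((\cN+1)^a(\bH+1)\big)\;.
\]
The operators $\cN$, $\cK$ and $\bH$ commute, and $\cN\leq\cK$ and $c\cK\leq\bH\leq C\cK$.

The first proposition expands the excitation Hamiltonian. Let $h(p,q)$ be defined like $g(p,q)$ in \eqref{eq:g}, with each $\cosh$ replaced by $\sinh$.

\begin{prop}\label{prop:exp}
We have $J\cD\subset\operatorname{Dom}(H_N)$ and $\tH J=J\cM_N$ on $\cD$. Moreover
\[
\cM_N=\bH+\kappa\cC+\kappa^2\cQ+\cR_N\;,
\]
where
\begin{align}
\cC&=\frac12\sum_{p,q}g(p,q)a_p^*a_q^*a_{p+q}+\frac16\sum_{p,q}h(p,q)a_p^*a_q^*a^*_{-p-q}+\hc\;,\label{eq:C}\\
\cQ&=T^*\Big(\cK_4-\cK_1\cN-\big(\cK_2(\cN+\tfrac12)+\hc\big)\Big)T\;.\label{eq:Q}
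\end{align}
For $\zeta\in\cD$ and $j\in\{2,3\}$,
\begin{equation}\label{eq:bounds}
\begin{gathered}
\norm{\cC\zeta}\leq C\norm{(\cN+1)^{3/2}\zeta}\;,\qquad\norm{\cQ\zeta}\leq C\norm{(\cN+1)(\bH+1)\zeta}\;,\\
\norm{\cR_N\zeta}\leq C\kappa^j\norm{(\cN+1)^{1+j/2}\zeta}\;,
\end{gathered}
\end{equation}
and
\begin{equation}\label{eq:isom}
\norm{(1-J^*J)\zeta}\leq CN^{-1}\norm{(\cN+1)\zeta}\;.
\end{equation}
\end{prop}

For a $C^1$ curve $\zeta$ in a finite-dimensional subspace of $\cD$, we obtain Duhamel's formula
\begin{equation}\label{eq:duh}
e^{-i\tH t}J\zeta(0)-J\zeta(t)=-i\int_0^te^{-i\tH(t-s)}J(\cM_N-i\partial_s)\zeta(s)\diff s\;.
\end{equation}
For unit vectors $\xi\in\cX_{m,\sigma}$, the bounds \eqref{eq:bounds} give $\norm{(\cM_N-\bH)\xi}\leq C\theta$. The space $\cX_{m,\sigma}$ is invariant under $\bH$. Taking $\zeta(s)=e^{-i\bH s}\xi$, as in \cite{BBM}, we get
\begin{equation}\label{eq:first}
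\norm{e^{-i\tH t}J\xi-Je^{-i\bH t}\xi}\leq C\theta|t|\;.
\end{equation}

In the absence of resonances, a small correction of the state removes the cubic term.

\begin{prop}\label{prop:W}
Let $V$ be non-resonant, $m\geq1$ and $\theta\leq1$. There is a linear map $W:\cX_{m,\sigma}\to\cD$ such that, for unit vectors $\xi\in\cX_{m,\sigma}$,
\[
\norm{(W-1)\xi}\leq C\theta\;,\qquad\norm{(\cM_NW-W\bH)\xi}\leq C\omega\;.
\]
\end{prop}

Finally, let $d(s)$ denote the infimum over $\bU$ in \eqref{eq:lower}. It is non-decreasing in $m$, and it does not change if $H_N$ is replaced by $\tH$.

\begin{prop}\label{prop:low}
Let $V$ be non-constant. There are $\sigma_0,N_0,c,C>0$ such that the following holds for $N\geq N_0$, $2\leq m\leq N$ and $s\geq0$.
\begin{itemize}
\item[(i)] If $\theta s\leq c$, and if $V$ is resonant or $s\leq c$, then $d(s)\geq c\theta s$.
\item[(ii)] If $V$ is non-resonant, $\theta\leq1$ and $\omega s\leq c$, then $d(s)\geq c\omega s-C\theta$.
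\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) The error is at most $2$. So \eqref{eq:first} proves the claim unless $V$ is non-resonant, $|t|\geq1$ and $\theta\leq1$. In that case, \eqref{eq:duh} with $\zeta(s)=We^{-i\bH s}\xi$ gives
\[
\norm{e^{-i\tH t}JW\xi-JWe^{-i\bH t}\xi}\leq C\omega|t|\;.
\]
Removing the two factors $W$ costs at most $C\theta$.

(b) Let $d_*=\sup_{0\leq s\leq t}d(s)$. For resonant $V$, Proposition~\ref{prop:low}(i) gives $d_*\geq c\min\{1,\theta t\}$. For non-resonant $V$ it gives $d_*\geq c\min\{1,\theta\min\{t,1\}\}$. This suffices if $t\leq1$, because $\omega\leq\theta$, and also if $\theta\geq1$. In the remaining case $d_*\geq c\theta$, while (ii) gives $d_*+C\theta\geq c\min\{1,\omega t\}$. Together these yield $d_*\geq c(\theta+\min\{1,\omega t\})$.
\end{proof}

\section{Error Norm Estimates for the Excitation Hamiltonian}\label{sec:exp}

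We recall two facts from the Wick calculus; see \cite[Section 2]{AN}. For a bounded operator $K:\fh^{\otimes s}\to\fh^{\otimes r}$ let
\[
K^{\mathrm W}=\sum K(p_1,\dots,p_r;q_1,\dots,q_s)\,a_{p_1}^*\cdots a_{p_r}^*a_{q_1}\cdots a_{q_s}\;.
\]
On the sector with $n\geq s$ particles, this operator is $\sqrt{n!(n-s+r)!}/(n-s)!$ times the symmetrization of $K\otimes1$. Hence, on that sector,
\begin{equation}\label{eq:wick}
\norm{K^{\mathrm W}\zeta}\leq C_{r,s}(n+1)^{(r+s)/2}\norm{(K\otimes1)\zeta}\;.
\end{equation}
We call a finite sum of such operators with $r+s\leq l$ a \emph{polynomial of degree $l$}. The second fact is that the commutator of polynomials of degrees $l$ and $l'$ is a polynomial of degree $l+l'-2$. Indeed, the uncontracted terms cancel, and the contracted terms have bounded kernels of the form $(K\otimes1)(1\otimes K')$.

\begin{lem}\label{lem:T}
For $|s|\leq1$ the operator $e^{sB}$ preserves $\cD$. For $a\geq0$ and $b\in\{0,1\}$,
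\[
\norm{(\cN+1)^a(\bH+1)^be^{sB}\zeta}\leq C_a\norm{(\cN+1)^a(\bH+1)^b\zeta}\;.
\]
\end{lem}

\begin{proof}
By \eqref{eq:eta}, the sequence $e_p\eta_p$ is square-summable. So \eqref{eq:action} shows that $e^{-sB}\cN e^{sB}$ and $e^{-sB}\bH e^{sB}-\bH$ are polynomials of degree two, with kernels bounded uniformly in $s$. For integer $a$ the bound follows from \eqref{eq:wick} and $\cN\leq C\bH$, and for general $a$ by interpolation. To justify the domains, first restrict $\eta$ to finitely many modes. The constants do not depend on this restriction, which can be removed by strong convergence and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
The map $U_N$ intertwines the kinetic energy with $\cK$. So Lemma~\ref{lem:T} gives $J\cD\subset\operatorname{Dom}(H_N)$. The identity $\tH J=J\cM_N$ holds because $\cL_N$ commutes with $\mathbf 1(\cN\leq N)$. The bound \eqref{eq:isom} follows from $1-J^*J=T^*\mathbf 1(\cN>N)T$.

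Since $\hV\in\ell^2$, the operators $\cK_1$ and $\cK_2$ are polynomials of degree two, and $\cK_3$ is one of degree three. We have $\tanh(2\eta_p)=-\hV(p)/(p^2+\hV(p))$, so Bogolyubov's diagonalization gives
\[
T^*(\cK+\cK_1+\cK_2+\cK_2^*)T=\bH+E_N\;.
\]

\emph{The cubic term.} We have $\cK_3+\cK_3^*=\sum_{p,q}\hV(p)a_{p+q}^*(a^*_{-p}+a_p)a_q$. Conjugation by $T$ multiplies the middle factor by $e^{\eta_p}$. The three factors commute, since none of $p$, $q$, $p+q$ vanishes. Inserting \eqref{eq:action} in the outer factors and symmetrizing gives \eqref{eq:C}. By \eqref{eq:eta},
\begin{equation}\label{eq:gh}
\begin{split}
|g(p,q)|&\leq C\big(|\hV(p)|+|\hV(q)|\big)\;,\\
|h(p,q)|&\leq C\big(|\hV(p)\hV(q)|+|\hV(p)\hV(p+q)|+|\hV(q)\hV(p+q)|\big)\;.
\end{split}
\end{equation}
Up to constants, the squared norms of the two kernels are $\sup_k\sum_p|g(p,k-p)|^2$ and $\sum_{p,q}|h(p,q)|^2$. Both are finite, so $\cC$ is a polynomial of degree three. This remains true if its coefficients are multiplied by a bounded function of the momenta.

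\emph{The quartic term.} For $\psi\in\fh^{\otimes2}$, the inequalities of Young and Cauchy--Schwarz give
\[
\norm{V(x_1-x_2)\psi}^2\leq\norm V_2^2\sum_k\Big(\sum_r|\psi(r,k-r)|\Big)^2\leq C\norm{\,|p_1||p_2|\psi}^2\;,
\]
because $\sum_{r\neq0,k}|r|^{-2}|k-r|^{-2}\leq\sum_{r\neq0}|r|^{-4}<\infty$. On the $n$-particle sector, $\cK_4$ is the compression of $\sum_{i<j}V(x_i-x_j)$, and $\norm{\cK\psi}^2\geq n(n-1)\norm{\,|p_1||p_2|\psi}^2$. Hence $\norm{\cK_4\zeta}\leq C\norm{\cN\cK\zeta}$. With Lemma~\ref{lem:T} this proves the bound on $\cQ$.

\emph{The remainder.} We are left with
\[
\cR_N=T^*\big(\cK_2r_2(\cN)+\kappa\cK_3r_3(\cN)+\hc\big)T\;,
\]
where $r_2(\nu)=f_2(\nu)-1+(\nu+\frac12)/N$ and $r_3=f_3-1$. With $y=(\nu+1)/N$, we have $|r_2|\leq C\min\{y,y^2\}$ and $|r_3|\leq\min\{1,y\}$ for all $\nu\geq0$. Thus $|r_2|+y^{1/2}|r_3|\leq Cy^{j/2}$ for $j=2,3$. Now \eqref{eq:wick} and Lemma~\ref{lem:T} finish the proof.
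\end{proof}

The transformation used in \cite{BBM} is $e^{B_N}$, where
\[
B_N=\frac12\sum_{|p|\leq N^\alpha}\eta_p\big(a_p^*a_{-p}^*f_2(\cN)-\hc\big)\;.
\]

\begin{lem}\label{lem:compare}
Suppose that $\rho_N:=\big(\sum_{|p|>N^\alpha}\eta_p^2\big)^{1/2}\leq CN^{-1/2}$. Then \eqref{eq:upper} holds for $|t|\geq1$ with $U_N^*e^{B_N}$ in place of $J$.
\end{lem}

The hypothesis always holds for $\alpha\geq1/4$. Under the decay assumption of \cite{BBM} we have $\rho_N\leq CN^{-\alpha(7/2+\varepsilon)}$. It then holds for the values of $\alpha$ which lead to \eqref{eq:BBM}, namely $\alpha=1/(5+\varepsilon)$ or $\alpha\varepsilon\geq1/2$.

\begin{proof}
Since $|f_2(\nu)-1|\leq(\nu+1)/N$, we have
\[
\norm{(B_N-B)\zeta}\leq CN^{-1}\norm{(\cN+1)^2\zeta}+C\rho_N\norm{(\cN+1)\zeta}\;.
\]
Insert this in $(e^{B_N}-T)\xi=\int_0^1e^{(1-s)B_N}(B_N-B)e^{sB}\xi\diff s$ and use Lemma~\ref{lem:T}. For unit vectors $\xi\in\cX_{m,\sigma}$ we get $\norm{(e^{B_N}-T)\xi}\leq C\min\{1,\theta\}$. For $|t|\geq1$ this is at most $C\Phi(N,m,|t|)$.
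\end{proof}

\section{Proof of Proposition~\ref{prop:W}}\label{sec:W}

Write $\cC=\sum_Xc_XX$, where $X$ runs over the distinct normal ordered monomials in \eqref{eq:C} with coefficient $c_X\neq0$. Define $\delta_X$ by $[\bH,X]=\delta_XX$. Since $V$ is non-resonant, no $\delta_X$ vanishes. Let $I_\sigma$ be the set of those $X$ whose annihilation operators all have momenta with $p^2\leq\sigma$. Since $e_p\to\infty$, only finitely many $X\in I_\sigma$ have $\delta_X\leq1$. Therefore $\inf_{I_\sigma}|\delta_X|>0$, and
\[
\cC_\sigma=\sum_{X\in I_\sigma}c_XX\;,\qquad S_\sigma=-\sum_{X\in I_\sigma}\frac{c_X}{\delta_X}X
\]
are polynomials of degree three. Testing against occupation vectors shows that $S_\sigma\cD\subset\cD$ and
\begin{equation}\label{eq:hom}
[\bH,S_\sigma]=-\cC_\sigma\quad\text{on }\cD\;,\qquad\cC_\sigma=\cC\quad\text{on }\cX_{m,\sigma}\;.
\end{equation}
On $\cX_{m,\sigma}$ the operator $S_\sigma$ agrees with
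\begin{equation}\label{eq:S}
S=-\sum_X\frac{c_X}{\delta_X}X:\cX\to\cD\;,
\end{equation}
which does not depend on $\sigma$.

The choice $W=1+\kappa S_\sigma$ would only bound the residual by $Cm^3/N$. To gain a commutator, and with it a factor $m^{-1}$, we take
\[
W=\sum_{j=0}^R\frac{(\kappa S_\sigma)^j}{j!}\;,\qquad R=\lceil N^{1/3}\rceil\geq2\;.
\]

\begin{proof}[Proof of Proposition~\ref{prop:W}]
Fix a unit vector $\xi\in\cX_{m,\sigma}$. Let $j\leq R$, and apply to $\xi$ a product of at most $j+1$ cubic polynomials, where a commutator counts as two factors. Since $m\leq N^{1/3}$, on all intermediate vectors we have
\[
\cN+1\leq m+3j+4\leq C\min\{N^{1/3},(j+1)m\}\;.
\]
By \eqref{eq:wick}, each factor $\kappa S_\sigma$, $\kappa\cC$ or $\kappa\cC_\sigma$ multiplies the norm by at most
\begin{equation}\label{eq:cost}
C\min\{1,(j+1)^{3/2}\theta\}\;.
\end{equation}
The operators $\kappa^2[\cC,S_\sigma]$ and $\kappa^2[\cC_\sigma,S_\sigma]$ have degree four, so each multiplies the norm by at most $C(j+1)^2\omega$. Below we use the second option in \eqref{eq:cost} for at most one factor, and we absorb powers of $j+1$ into $C^j$.

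For $1\leq j\leq R$ this gives $\norm{(\kappa S_\sigma)^j\xi}\leq C^j\theta$. Moving $\bH$ to the right with \eqref{eq:hom} also gives $\norm{(\cN+1)(\bH+1)(\kappa S_\sigma)^j\xi}\leq C^jm^2\theta$. Summing over $j$, we find
\begin{equation}\label{eq:W1}
\norm{(W-1)\xi}\leq C\theta\;,\qquad\norm{(\cN+1)(\bH+1)(W-1)\xi}\leq Cm^2\theta\;.
\end{equation}
We apply \eqref{eq:bounds} with $j=2$ to $(W-1)\xi$, and with $j=3$ to $\xi$. The result is
\begin{equation}\label{eq:W2}
(\kappa^2\cQ+\cR_N)W\xi=\kappa^2\cQ\xi+O(\theta\omega)\;.
\end{equation}

Next, with $Y_j=\cC S_\sigma^j+\frac1{j+1}[\bH,S_\sigma^{j+1}]$, we have
\begin{equation}\label{eq:W3}
\big((\bH+\kappa\cC)W-W\bH\big)\xi=\sum_{j=0}^{R-1}\frac{\kappa^{j+1}}{j!}Y_j\xi+\frac{\kappa^{R+1}}{R!}\cC S_\sigma^R\xi\;.
\end{equation}
The last term has norm at most $C^{R+1}/R!\leq CN^{-3/2}\leq C\theta\omega$. Both identities in \eqref{eq:hom} together give
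\[
Y_j\xi=[\cC,S_\sigma^j]\xi-\frac1{j+1}\sum_{i=0}^jS_\sigma^i[\cC_\sigma,S_\sigma^{j-i}]\xi\;.
\]
Thus $Y_0\xi=0$. For $j\geq1$, the right-hand side is a combination of products of $j-1$ factors $S_\sigma$ and one commutator $[\cC,S_\sigma]$ or $[\cC_\sigma,S_\sigma]$. The absolute values of the coefficients sum to at most $2j$. Hence
\[
\norm{\kappa^2Y_1\xi}\leq C\omega\;,\qquad\norm{\kappa^{j+1}Y_j\xi}\leq C^j\theta\omega\quad(2\leq j<R)\;.
\]
Adding \eqref{eq:W2} and \eqref{eq:W3}, we obtain
\[
(\cM_NW-W\bH)\xi=\kappa^2(\cQ+Y_1)\xi+O(\theta\omega)\;.
\]
This has norm at most $C\omega$, which together with \eqref{eq:W1} is the claim.
\end{proof}

If $\xi$ is also an eigenvector of $\bH$, then $\scp\xi{[\bH,S_\sigma^2]\xi}=0$. The last formula then gives
\begin{equation}\label{eq:shift}
\scp\xi{(\cM_NW-W\bH)\xi}=N^{-1}\scp\xi{(\cQ+\cC S)\xi}+O(\theta\omega)\;.
\end{equation}

\section{Proof of Proposition~\ref{prop:low}}\label{sec:low}

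We will select finitely many momenta, depending only on $V$, and take $\sigma_0$ larger than all their squares. No monomial of $\cC$ creates and annihilates the same mode. Therefore distinct monomials map a given occupation vector to orthogonal vectors.

\subsection{The Cubic Obstruction}
The cubic term changes the parity of $\cN$, which no quasifree unitary does.

\begin{proof}[Proof of Proposition~\ref{prop:low}(i)]
If $V$ is resonant, choose a resonant pair $(p,q)$. Otherwise choose any pair with $g(p,q)\neq0$. Such a pair exists, because $\hV(p)\neq0$ for some $p\neq0$ and $g(p,q)\to\hV(p)e^{\eta_p}$ as $|q|\to\infty$.

Let $k=p+q$ and $n=\lfloor(m-2)/3\rfloor$. Let $\xi,\xi'\in\cX_{m,\sigma_0}$ be the normalizations of
\[
(a_p^*a_q^*a_k^*)^na_k^*\Omega\qquad\text{and}\qquad(a_p^*a_q^*a_k^*)^na_p^*a_q^*\Omega\;.
\]
Their eigenvalues $\mu,\mu'$ under $\bH$ satisfy $\mu'-\mu=\delta(p,q)$. Moreover
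\[
|\scp{\xi'}{\cC\xi}|\geq\tfrac12|g(p,q)|(n+1)^{3/2}\geq cm^{3/2}\;,
\]
also when $p=q$. By \eqref{eq:bounds} and \eqref{eq:isom},
\[
b:=\scp{J\xi'}{J(\cM_N-\bH)\xi}=\kappa\scp{\xi'}{\cC\xi}+O\big(\theta\sqrt{m/N}\big)\;.
\]
So $|b|\geq c\theta$ if $m\leq c_1N$, for a small constant $c_1$. We may assume this. Indeed, for large $N$, replacing a larger $m$ by $\lfloor c_1N\rfloor$ does not increase $d(s)$ and reduces $\theta$ by a bounded factor.

The operator $J^*J$ preserves parity. Hence $\scp{J\xi'}{J\bU\xi}=0$ for every quasifree $\bU$, including $\bU=1$. By \eqref{eq:duh},
\[
d(s)\geq|\scp{J\xi'}{e^{-i\tH s}J\xi}|=\Big|\int_0^se^{-i\mu r}\scp{e^{i\tH(s-r)}J\xi'}{J(\cM_N-\bH)\xi}\diff r\Big|\;.
\]
By \eqref{eq:first}, we have $e^{i\tH(s-r)}J\xi'=e^{i\mu'(s-r)}J\xi'+O(\theta s)$. Therefore
\[
d(s)\geq|b|\,\Big|\int_0^se^{i\delta(p,q)r}\diff r\Big|-C\theta^2s^2\;.
\]
The integral has modulus at least $s/2$ when $|\delta(p,q)|s\leq1$. This proves (i).
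\end{proof}

\subsection{The Quartic Obstruction}
Let $V$ be non-resonant. Fix $p\neq0$ with $\hV(p)\neq0$, and let $k=Lp$ for an integer $L\geq4$. Put
\[
\xi_{ij}=(i!j!)^{-1/2}(a_p^*)^i(a_k^*)^j\Omega\;,
\]
and let $\Pi_l$ be the projection onto the span of the $\xi_{ij}$ with $i+j\leq l$. With $n=\lfloor m/2\rfloor$, define the mixed difference of an operator $G$ by
\[
\partial G=\scp{\xi_{nn}}{G\xi_{nn}}-\scp{\xi_{n0}}{G\xi_{n0}}-\scp{\xi_{0n}}{G\xi_{0n}}+\scp{\xi_{00}}{G\xi_{00}}\;.
\]

We first show that the two modes interact at order $1/N$. The mechanism is that a fast excitation takes one particle out of the condensate, which shifts the frequency of the mode $p$.

\begin{lem}\label{lem:twist}
There are $L$ and $c>0$, depending only on $V$, such that $|\partial(\cQ+\cC S)|\geq cm^2$ for all $m\geq2$.
\end{lem}

\begin{proof}
The constants in this proof are independent of $L$. For $\xi=\xi_{ij}$, orthogonality gives the absolutely convergent expansion
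\[
\scp\xi{\cC S\xi}=-\sum_X\frac{c_X^2}{\delta_X}\norm{X\xi}^2=-\frac12\sum_X\frac{c_X^2}{\delta_X}\scp\xi{[X^*,X]\xi}\;.
\]
Here we used $c_{X^*}=c_X$ and $\delta_{X^*}=-\delta_X$. If $X$ does not involve both modes $p$ and $k$, its term is independent of $i$ or of $j$, and drops out of the mixed difference. By momentum conservation, the remaining monomials are
\[
a_p^*a_k^*a_{p+k}\;,\qquad a_p^*a_{k-p}^*a_k\;,\qquad a_k^*a_{p-k}^*a_p\;,\qquad a_p^*a_k^*a^*_{-p-k}
\]
and their adjoints. For large $L$, each has $|\delta_X|\geq cL$ by \eqref{eq:eta} and $|c_X|\leq C$ by \eqref{eq:gh}. In each case $[X^*,X]$ is a fixed quadratic polynomial in three occupation numbers. Hence
\begin{equation}\label{eq:CS}
|\partial(\cC S)|\leq Cn^2/L\;.
\end{equation}

Now insert \eqref{eq:action} into the normal ordered form of \eqref{eq:Q}, and normal order again. Every contraction carries a factor $\sinh\eta_r$, so the resulting sums converge because $\eta\in\ell^1$. Thus $\scp{\xi_{ij}}{\cQ\xi_{ij}}$ is a polynomial of degree at most two in $(i,j)$. It follows that $\partial\cQ=\beta_Ln^2$, where $\beta_L$ is the coefficient of $ij$.

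Only the uncontracted quartic terms contribute to $\beta_L$. So $\beta_L$ is the coefficient of $|y_p|^2|y_k|^2$ in
\[
\frac12\sum_r\hV(r)\Big|\sum_q\bar z_{q+r}z_q\Big|^2-\Big(\sum_q|z_q|^2\Big)\sum_r\hV(r)\big(|z_r|^2+\operatorname{Re}z_rz_{-r}\big)\;,
\]
where $z_r=\cosh(\eta_r)y_r$ and $z_{-r}=\sinh(\eta_r)\bar y_r$ for $r\in\{p,k\}$, and all other $z_r$ vanish. Since $\hV(0)=0$ and $L\geq4$, the first sum mixes $y_p$ and $y_k$ only for $r=\pm k\pm p$. Its contribution therefore tends to zero as $L\to\infty$. The second term equals
\[
-\Big(\sum_{r\in\{p,k\}}\cosh(2\eta_r)|y_r|^2\Big)\Big(\sum_{r\in\{p,k\}}\hV(r)e^{2\eta_r}|y_r|^2\Big)\;.
\]
Consequently
\[
\lim_{L\to\infty}\beta_L=-\hV(p)e^{2\eta_p}\neq0\;.
\]
Together with \eqref{eq:CS} and $n\geq m/3$, this proves the lemma.
\end{proof}

We fix such an $L$. For a quasifree unitary close to the identity, the mixed difference is of second order, uniformly in $m$.

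\begin{lem}\label{lem:qf}
There is an absolute constant $C$ such that, for all $m\geq2$ and all quasifree $\bU$,
\[
|\partial\bU|\leq C\norm{\Pi_m(\bU-1)\Pi_m}^2\;.
\]
\end{lem}

\begin{proof}
Let $u=\norm{\Pi_m(\bU-1)\Pi_m}$. Since $|\partial\bU|\leq4$, we may assume that $u$ is small. Restrict $A^\pm$ and $D$ in \eqref{eq:gauss} to the modes $p$ and $k$, and regard them as $2\times2$ matrices. Then
\[
\Pi_l\bU\Pi_l=z\,\Pi_le^{\mathbb B_+}\Gamma(D)e^{\mathbb B_-}\Pi_l\;,\qquad\mathbb B_+=\sum A^+_{rr'}a_r^*a_{r'}^*\;,\quad\mathbb B_-=\sum A^-_{rr'}a_ra_{r'}\;.
\]
Here $z=\scp\Omega{\bU\Omega}$ satisfies $|z-1|\leq u$, and $\Gamma(D)$ acts as $D^{\otimes j}$ on $j$ particles. Put $\rho=\norm{A^+}+\norm{A^-}+\norm{D-1}$. The blocks between the particle numbers $(2,0)$, $(0,2)$ and $(1,1)$ show that $\rho\leq Cu$. We improve this to $m\rho\leq Cu$.

Let $2\leq l\leq m$ and $l\rho\leq1$. Expanding the three factors on the range of $\Pi_l$ gives
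\begin{equation}\label{eq:lin}
\Pi_l\bU\Pi_l=z\,\Pi_l(1+\mathbb L)\Pi_l+O(l^2\rho^2)\;,\qquad\mathbb L=\mathbb B_++\mathrm d\Gamma(D-1)+\mathbb B_-\;.
\end{equation}
The three terms of $\mathbb L$ change the particle number by different amounts. The matrix elements between the vectors $f^{\otimes l}$ and $f^{\otimes(l-2)}$, for unit $f\in\mathbb C^2$, therefore show by polarization that $\norm{\Pi_l\mathbb L\Pi_l}\geq cl\rho$. Hence $l\rho\leq C_1(u+l^2\rho^2)$, with an absolute constant $C_1\geq1$. In particular,
\[
l\rho\leq(2C_1)^{-1}\quad\Longrightarrow\quad l\rho\leq2C_1u\;.
\]
For small $u$ the premise holds at $l=2$, and the conclusion at $l$ implies the premise at $l+1$. By induction, $m\rho\leq2C_1u$.

Finally, $\scp{\xi_{ij}}{(1+\mathbb L)\xi_{ij}}$ is affine in $(i,j)$, so $\partial(1+\mathbb L)=0$. Now \eqref{eq:lin} with $l=m$ gives $|\partial\bU|\leq Cu^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}(ii)]
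Let $\tau=\omega s\leq1$ and $G=e^{i\bH s}J^*e^{-i\tH s}J$. Let $\xi$ be one of the four vectors in the definition of $\partial$, with $\bH\xi=\mu\xi$, and put $\psi=JW\xi$. Proposition~\ref{prop:W} and \eqref{eq:isom} give
\[
\psi=J\xi+O(\theta)\;,\qquad J^*\psi=\xi+O(\theta)\;,\qquad\norm\psi^2=1+O(\theta)\;.
\]
Moreover $(\tH-\mu)\psi=J(\cM_NW-W\bH)\xi$. With \eqref{eq:shift} we obtain
\[
\norm{(\tH-\mu)\psi}\leq C\omega\;,\qquad\scp\psi{(\tH-\mu)\psi}=N^{-1}\scp\xi{(\cQ+\cC S)\xi}+O(\theta\omega)\;.
\]
By the spectral theorem and $|e^{-ix}-1+ix|\leq x^2/2$,
\[
\scp\xi{G\xi}=\scp\psi{e^{-i(\tH-\mu)s}\psi}+O(\theta)=1-\frac{is}N\scp\xi{(\cQ+\cC S)\xi}+O(\theta+\tau^2)\;.
\]
Lemma~\ref{lem:twist} now gives
\begin{equation}\label{eq:dG}
|\partial G|\geq c\tau-C(\theta+\tau^2)\;.
\end{equation}

Let $\bU$ be quasifree, and let $d\leq2$ be the norm of $e^{-i\tH s}J-J\bU$ on $\cX_{m,\sigma_0}$. The unitary $\bU'=e^{i\bH s}\bU$ is also quasifree. By \eqref{eq:isom} and Theorem~\ref{thm:main}(a),
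\[
\norm{\Pi_m(G-\bU')\Pi_m}\leq d+C\theta\;,\qquad\norm{\Pi_m(G-1)\Pi_m}\leq C(\theta+\tau)\;.
\]
Lemma~\ref{lem:qf}, applied to $\bU'$, gives
\[
|\partial G|\leq4(d+C\theta)+C(d+\theta+\tau)^2\leq C(d+\theta+\tau^2)\;.
\]
Comparing with \eqref{eq:dG}, we get $d\geq c\tau-C\theta$ when $\tau$ is below a small constant. Taking the infimum over $\bU$ proves (ii).
\end{proof}

\section{Proofs of Theorems~\ref{thm:nocut} and~\ref{thm:long}}\label{sec:ext}

For large orthogonal momenta the detuning $\delta(p,q)$ tends to zero. For monotone $\hV$, the vertex is small enough to compensate for this.

\begin{lem}\label{lem:div}
In the setting of Theorem~\ref{thm:nocut}, there is a countable set $Z\subset\{\lambda:\lambda v(2\pi)\geq4\pi^2\}$ such that, for $\lambda\notin Z$, the potential is non-resonant and
\[
\sum_{p+q=k,\ g(p,q)\neq0}\Big|\frac{g(p,q)}{\delta(p,q)}\Big|^2\leq Ck^2\qquad\text{for all }k\in\Lambda_+^*\;.
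\]
\end{lem}

\begin{proof}
Put $w_p=e_p-p^2$. Then $c\hV(p)\leq w_p\leq\hV(p)$, and
\[
\delta(p,q)=-2p\cdot q+w_p+w_q-w_k\;,\qquad2p\cdot q\in8\pi^2\Z\;.
\]
By symmetry we may assume $|p|\leq|q|$.

Suppose first that $p\cdot q=0$. Then $k^2=p^2+q^2$, and the monotonicity of $v$ gives $e_k^2\leq e_p^2+e_q^2+2p^2q^2$. Therefore
\[
(e_p+e_q+e_k)\,\delta(p,q)\geq2(e_pe_q-p^2q^2)\geq2q^2w_p\;.
\]
Since $e_p+e_q+e_k\leq Cq^2$, the bound \eqref{eq:gh} gives
\begin{equation}\label{eq:orth}
\delta(p,q)\geq c\hV(p)\geq c'|g(p,q)|\;.
\end{equation}

Let $Z$ be the set of $\lambda>0$ for which either $\delta(p,q)=0$ for some pair with $p\cdot q\neq0$, or $w_p=8\pi^2j$ for some $p$ and some integer $j\geq1$. These are countably many equations. Each is analytic in $\lambda\geq0$ and fails at $\lambda=0$, so $Z$ is countable. If $\lambda v(2\pi)<4\pi^2$, then all $w_p$ lie in $[0,4\pi^2)$ and none of the equations holds.

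We claim that $\inf_{p\cdot q\neq0}|\delta(p,q)|>0$ for $\lambda\notin Z$. Otherwise $\delta(p,q)\to0$ along a sequence of such pairs. Since $w$ is bounded, we may assume that $p\cdot q$ is a non-zero constant. No term of the sequence vanishes, so $|q|\to\infty$, and hence $|k|\to\infty$. It follows that $w_p\to2p\cdot q\neq0$. Then $p$ is bounded, and $w_p=2p\cdot q$ along a subsequence. This contradicts $\lambda\notin Z$.

The claim and \eqref{eq:orth} show that $V$ is non-resonant. By \eqref{eq:gh}, the non-orthogonal pairs contribute at most $C$ to the sum. Each orthogonal pair contributes at most $C$. There are at most $Ck^2$ of them, since $|p|\leq|k|$ and two coordinates of $p$ leave at most two choices for the third.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nocut}]
Let $K:\fh\to\fh^{\otimes2}$ be the possibly unbounded kernel of the $a^*a^*a$ part of $S$ in \eqref{eq:S}. Lemma~\ref{lem:div} gives
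\[
\norm{Kf}^2\leq C\scp f{p^2f}\;,\qquad\norm{K^*F}^2\leq C\scp F{(p_1^2+p_2^2)F}\;.
\]
The $a^*a^*a^*$ and $aaa$ parts of $S$ have bounded kernels. On $n$ particles, $\norm{\,|p_1|\zeta}^2=n^{-1}\scp\zeta{\cK\zeta}$. So \eqref{eq:wick} yields, for $\zeta\in\cX$ and $a\geq0$,
\begin{equation}\label{eq:Sb}
\norm{(\cN+1)^aS\zeta}\leq C_a\norm{(\cN+1)^{a+1}(\bH+1)^{1/2}\zeta}\;.
\end{equation}

Normalize $\xi$ by $\norm{(\cN+1)^2(\bH+1)\xi}=1$. The part $\mathbf 1(\bH>N)\xi$ has norm at most $1/N$ and can be discarded. Put $\xi_s=e^{-i\bH s}\mathbf 1(\bH\leq N)\xi\in\cX$ and $\zeta(s)=(1+\kappa S)\xi_s$. Since $[\bH,S]=-\cC$ on $\cX$,
\[
(\cM_N-i\partial_s)\zeta(s)=\kappa^2\cC S\xi_s+(\kappa^2\cQ+\cR_N)\zeta(s)\;.
\]
By \eqref{eq:Sb} and $\cN\leq C\bH$, we have $\norm{S\xi_s}+\norm{\cC S\xi_s}\leq C$. Using $\bH S=S\bH-\cC$ and the energy cutoff, we also have
\[
\kappa\norm{(\cN+1)(\bH+1)S\xi_s}\leq C\kappa\norm{(\cN+1)^2(\bH+1)^{3/2}\xi_s}\leq C\;.
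\]
Hence \eqref{eq:bounds} gives $\norm{(\cM_N-i\partial_s)\zeta(s)}\leq C/N$, while $\norm{\zeta(s)-\xi_s}\leq C\kappa$. The estimate follows from \eqref{eq:duh}. Finally, $T^*\Omega\in\cD$ by Lemma~\ref{lem:T}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
We expand the square roots in \eqref{eq:LN}, as in \cite{BPS,BPPS}. The expansions of $f_2(\nu)$ and $f_3(\nu)$ to order $N^{-l}$ have coefficients polynomial in $\nu$. Their remainders are bounded by $C_l((\nu+1)/N)^{l+1}$ for all $\nu\geq0$. By Section~\ref{sec:exp}, we obtain $N$-independent symmetric operators $M_j:\cD\to\bigcap_a\operatorname{Dom}(\cN^a)$, with $M_0=\bH$ and $M_1=\cC$, such that
\begin{equation}\label{eq:taylor}
\Big\|\Big(\cM_N-\sum_{j=0}^n\kappa^jM_j\Big)\zeta\Big\|\leq C_{n,\zeta}\,\kappa^{n+1}\qquad\text{for }\zeta\in\cD\;.
\end{equation}

Each $\xi\in\cX$ is a finite sum of eigenvectors of $\bH$. It therefore suffices to treat one eigenvalue $\mu$, with finite-rank eigenprojection $P$. The reduced resolvent $R_\mu=(\bH-\mu)^{-1}(1-P)$ commutes with $\cN$, so it maps $\bigcap_a\operatorname{Dom}(\cN^a)$ into $\cD$. Let $W_0$ be the inclusion of $\operatorname{Ran}P$ in $\cD$. For $j\geq1$ define recursively
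\[
F_j=P\sum_{i=1}^jM_iW_{j-i}\;,\qquad W_j=R_\mu\sum_{i=1}^j\big(W_{j-i}F_i-M_iW_{j-i}\big)\;.
\]
The formal series $M=\sum\kappa^jM_j$, $W=\sum\kappa^jW_j$ and $F=\sum_{j\geq1}\kappa^jF_j$ satisfy $(M-\mu)W=WF$. To see this, apply $P$ and $1-P$ at each order.

Put $G=W^*W=1+O(\kappa^2)$. The series $GF=W^*(M-\mu)W$ has Hermitian coefficients. Hence so does
\[
\bA=G^{-1/2}(GF)G^{-1/2}=\sum_{j\geq1}\kappa^j\bA_j\;,
\]
and $\bA_1=P\cC P$ is the operator in the statement. With $\widetilde W=WG^{-1/2}$ we have $M\widetilde W=\widetilde W(\mu+\bA)$.

Let $\widetilde W^{(n)}$ be the truncation of $\widetilde W$ at order $\kappa^n$, and let $\zeta(s)=\widetilde W^{(n)}e^{-i\bH^{(n)}s}\xi$ for $\xi\in\operatorname{Ran}P$. By \eqref{eq:taylor}, uniformly in $s$,
\[
\norm{(\cM_N-i\partial_s)\zeta(s)}\leq C_{n,\xi}\,\kappa^{n+1}\;,\qquad\norm{\zeta(s)-e^{-i\bH^{(n)}s}\xi}\leq C_{n,\xi}\,\kappa\;.
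\]
Formula \eqref{eq:duh} completes the proof.
\end{proof}

\begin{thebibliography}{BNPSS22}
\small
\bibitem[AN08]{AN} Z.~Ammari and F.~Nier. Mean field limit for bosons and infinite dimensional phase-space analysis. \emph{Ann. Henri Poincar\'e} 9 (2008), 1503--1574.
\bibitem[BBM26]{BBM} N.~Benedikter, C.~Boccato and U.~Morellini. Norm approximation with linear growth of error for bosonic dynamics in the mean-field regime. arXiv:2611.23493.
\bibitem[BNPSS22]{BNPSS} N.~Benedikter, P.~T.~Nam, M.~Porta, B.~Schlein and R.~Seiringer. Bosonization of fermionic many-body dynamics. \emph{Ann. Henri Poincar\'e} 23 (2022), 1725--1764.
\bibitem[Ber66]{Ber} F.~A.~Berezin. \emph{The Method of Second Quantization}. Academic Press, 1966.
\bibitem[BBCS19]{BBCS} C.~Boccato, C.~Brennecke, S.~Cenatiempo and B.~Schlein. Bogoliubov theory in the Gross--Pitaevskii limit. \emph{Acta Math.} 222 (2019), 219--335.
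\bibitem[BPPS21]{BPPS} L.~Bo{\ss}mann, S.~Petrat, P.~Pickl and A.~Soffer. Beyond Bogoliubov dynamics. \emph{Pure Appl. Anal.} 3 (2021), 677--726.
\bibitem[BPS21]{BPS} L.~Bo{\ss}mann, S.~Petrat and R.~Seiringer. Asymptotic expansion of low-energy excitations for weakly interacting bosons. \emph{Forum Math. Sigma} 9 (2021), e28.
\bibitem[DP26]{DP} J.~Derezi\'nski and L.~Pettinari. Damping of phonons in Bose gas at low temperatures. arXiv:2602.07701.
\bibitem[FGL13]{FGL} E.~Faou, L.~Gauckler and C.~Lubich. Sobolev stability of plane wave solutions to the cubic nonlinear Schr\"odinger equation on a torus. \emph{Comm. Partial Differential Equations} 38 (2013), 1123--1140.
\bibitem[GV79]{GV} J.~Ginibre and G.~Velo. The classical field limit of scattering theory for non-relativistic many-boson systems. I. \emph{Commun. Math. Phys.} 66 (1979), 37--76.
\bibitem[GMM10]{GMM} M.~Grillakis, M.~Machedon and D.~Margetis. Second-order corrections to mean field evolution of weakly interacting bosons. I. \emph{Commun. Math. Phys.} 294 (2010), 273--301.
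\bibitem[Hep74]{Hep} K.~Hepp. The classical limit for quantum mechanical correlation functions. \emph{Commun. Math. Phys.} 35 (1974), 265--277.
\bibitem[Kat76]{Kato} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Second edition, Springer, 1976.
\bibitem[LNS15]{LNS} M.~Lewin, P.~T.~Nam and B.~Schlein. Fluctuations around Hartree states in the mean-field regime. \emph{Amer. J. Math.} 137 (2015), 1613--1650.
\bibitem[LNSS15]{LNSS} M.~Lewin, P.~T.~Nam, S.~Serfaty and J.~P.~Solovej. Bogoliubov spectrum of interacting Bose gases. \emph{Comm. Pure Appl. Math.} 68 (2015), 413--471.
\bibitem[NRS25]{NRS} P.~T.~Nam, S.~Rademacher and A.~Soffer. Dispersive estimates and long-time validity for Bogoliubov dynamics of interacting Bose gases. arXiv:2511.12748.
\bibitem[Rui78]{Rui} S.~N.~M.~Ruijsenaars. On Bogoliubov transformations. II. The general case. \emph{Ann. Physics} 116 (1978), 105--134.
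\bibitem[Sei11]{Sei} R.~Seiringer. The excitation spectrum for weakly interacting bosons. \emph{Commun. Math. Phys.} 306 (2011), 565--578.
\end{thebibliography}

\end{document}
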